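# Compact operators and the complexity of isomorphism between subspaces of a Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $X$ be a separable Banach space which is not near Hilbert and whose algebra of compact operators contains $c_0$. We show that $E_{K_\sigma}$ is Borel reducible to isomorphism, Lipschitz isomorphism and complemented (bi)embeddability between subspaces of $X$. No unconditional structure is needed, and the conclusion holds for the space of Gowers and Maurey. Conversely, reducing $E_{K_\sigma}$ to isomorphism requires a subspace $Y$ for which $L(Y,X)$ is non-separable. Hence the conclusion does not extend to all non-Hilbertian spaces.*

## 1. Introduction

This paper asks for which Banach spaces the classification of subspaces up to isomorphism is at least as hard as every $K_\sigma$ classification problem. We give a sufficient condition and a necessary one. Both say that the space has enough operators.

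**1.1. The relation $E_{K_\sigma}$.** A relation $E$ on a standard Borel space is *Borel reducible* to a relation $E'$ if some Borel map $f$ satisfies $xEy\Leftrightarrow f(x)E'f(y)$. Let $X_0=\prod_{m\ge1}\{0,\dots,m-1\}$, and put
$$\alpha H_0\beta\iff \sup_m|\alpha(m)-\beta(m)|<\infty .$$
Rosendal [R2] showed that every $K_\sigma$ equivalence relation reduces to $H_0$, so $H_0$ represents the maximum relation $E_{K_\sigma}$ of that class. Below it lie $E_0$ and $E_1$, the relations of eventual equality on $2^\omega$ and on $(2^\omega)^\omega$.

**1.2. Isomorphism between subspaces of a given space.** Isomorphism between arbitrary separable spaces is a complete analytic equivalence relation [FLR]. Less is known inside a prescribed space $X$.

Ferenczi and Galego [FG] reduced $E_{K_\sigma}$ to isomorphism and complemented biembeddability between subspaces of $c_0$ and of $\ell_p$, $1\le p<2$. They also treated Lipschitz isomorphism for these $\ell_p$, and complemented embeddability for $c_0$. Their proof rests on uniqueness theorems for unconditional bases.

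For wider classes the known lower bound is $E_0$. A space for which this bound holds is called *ergodic* [FR]. Examples are the hereditarily indecomposable spaces [R1] and the non-Hilbertian asymptotically Hilbertian spaces [A]. A space is *near Hilbert* if it has type $p$ for all $p<2$ and cotype $q$ for all $q>2$. In the work closest to ours, Cuellar Carrera [C] proved that every separable space which is not near Hilbert is ergodic.

**1.3. Organization of the paper.** Section 2 turns a copy of $c_0$ in $K(X)$ into a finite-dimensional decomposition with many bounded block operators.

Section 3 proves the main result, Theorem 3.5: if $X$ is not near Hilbert and $K(X)$ contains $c_0$, then $E_{K_\sigma}$ reduces to all the relations just named, simultaneously. We use the vectors, partitions and traces of Szankowski [S], with two families of vectors on each level as in [C]. We also use the separability argument of Johnson and Szankowski [JS1]. The new step is to keep one family fixed and to move the other by compact operators of $X$.

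Section 4 applies the theorem to the classical spaces, to $\ell_2\oplus W$ for every separable $W$ which is not near Hilbert, and to the hereditarily indecomposable space of Gowers and Maurey.

One would like the conclusion for every non-Hilbertian space. Section 5 shows that this is false, by combining a necessary condition (Theorem 5.1) with the recently constructed space of [X]. Section 6 lists what remains open.

**1.4. Notation.** Spaces are real, and subspaces are closed. The set of subspaces of a separable space carries the Effros Borel structure. We write $L(Y,X)$ for the bounded operators and $K(X)$ for the compact operators on $X$. The symbol $\simeq$ denotes isomorphism, and $Y\overset{c}{\hookrightarrow}Z$ means that $Y$ is isomorphic to a complemented subspace of $Z$.

We use two theorems of Bessaga and Pełczyński (see [LT]). A space contains $c_0$ if and only if it has a sequence $(v_i)$ with $\inf\|v_i\|>0$ whose finite sums $\sum\pm v_i$ are uniformly bounded. If $X^*$ contains $c_0$, then $X$ contains $\ell_1$.

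## 2. Decompositions associated with a copy of $c_0$ in $K(X)$

Let $T$ be an operator. We call $y^0,\dots,y^L$ a *$T$-chain* if for each $t<L$ there is $\theta\in[0,1]$ with
$$y^{t+1}=(I+\theta T)y^t\quad\text{or}\quad y^t=(I+\theta T)y^{t+1}.$$
The first lemma uses a standard binomial estimate from the theory of power-bounded operators.

**Lemma 2.1:** *For $0<c\le 1/2$ and $d\in\mathbb N$ there is an integer $L_d\geq1$ with the following property. Every operator $T$ on a Banach space with $c\le\|T\|\le1/2$ has a chain $y^0,\dots,y^{L_d}$ with $\|y^0\|=1$ and $\|y^{L_d}\|\ge 8^d$.*

*Proof.* Put $a=8^d$, fix an integer $l>4a^4/c^2$, and let $L_d=l+1$. Chains may be prolonged by taking $\theta=0$. So we are done if $\|(I+T)^t\|>a$ for some $t\le l+1$.

Suppose otherwise, and put $b_t=2^{-l}\binom lt$, with $b_{-1}=b_{l+1}=0$. Then
$$T(I+T/2)^l=\sum_{t=0}^{l+1}(b_{t-1}-b_t)(I+T)^t .$$
Since $\sum_t|b_{t-1}-b_t|=2\max_t b_t\le2/\sqrt l$, this operator has norm at most $2a/\sqrt l$. Hence $\|(I+T/2)^{-l}\|\ge c\sqrt l/(2a)>a$. We take $y^t=(I+T/2)^{-t}y^0$, $t\le l$, for a suitable unit vector $y^0$. ∎

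**Proposition 2.2:** *Suppose $X$ is not near Hilbert and $K(X)$ contains $c_0$. After replacing $X$ by a space which embeds in it, there are $p\in[1,\infty)\setminus\{2\}$ and positive integers $(L_d)$ with the following property.*

*Consider any sequence whose terms are either finite $\ell_p$-sums of finite-dimensional Euclidean spaces or positive integers. Then there are finite-dimensional spaces $F_k\subset X$ and operators $T_k:F_k\to X$ such that:*

1. *$(F_k)$ is a Schauder decomposition of its closed span $F$, with coordinate projections of norm at most $4$;*
2. *if the $k$-th term is a space, then $F_k$ is $2$-isomorphic to it and $T_k=0$;*
3. *if the $k$-th term is an integer $d$, then $F_k$ contains a $T_k$-chain $y^0,\dots,y^{L_d}$ with $\|y^0\|=1$ and $\|y^{L_d}\|\ge8^d$;*
4. *$\|\sum\theta_kT_kx_k\|\le\frac12\|\sum x_k\|$ for all finite sums with $x_k\in F_k$ and $|\theta_k|\le1$.*

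*Proof.* If $X$ contains $c_0$ or $\ell_1$, replace it by that space and take $p=1$. Choose the $F_k$ successively supported, using Dvoretzky's theorem for (2). For (3), let $F_k$ be a line and $T_k=\frac12I$.

Assume now that $X$ contains neither space. There are $c>0$ and compact operators $V_i$ such that $\|V_i\|\ge4c$ and $\|\sum\theta_iV_i\|\le1/4$ for all finite sums with $|\theta_i|\le1$. Neither $X$ nor $X^*$ contains $c_0$. Therefore
$$\|V_ix\|\to0\quad\text{and}\quad\|V_i^*x^*\|\to0\qquad(x\in X,\ x^*\in X^*).\tag{2.1}$$
Let $(L_d)$ be given by Lemma 2.1 for this $c$. By the Maurey–Pisier theorem [MP], there is a finite $p\ne2$ such that $\ell_p$ is finitely representable in every finite-codimensional subspace of $X$. By Dvoretzky's theorem, so is every finite $\ell_p$-sum of Euclidean spaces.

Fix $\varepsilon_k>0$ with $\prod(1+\varepsilon_k)\le2$. We construct the $F_k$ by induction, with $T_k$ compact and defined on all of $X$. At step $k$, put $E=F_1+\dots+F_{k-1}$. Choose a subspace $M$ of finite codimension such that
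$$\|x\|\le(1+\varepsilon_k)\|x+y\|\quad(x\in E,\ y\in M),\qquad \|T_j|_M\|\le\frac{2^{-k}}{100k}\quad(j<k).$$
We shall take $F_k\subset M$, which gives (1). If the $k$-th term is a space, we embed it in $M$ and set $T_k=0$.

Suppose the term is $d$. Let $Q$ be a bounded projection onto $M$ which vanishes on $E$. As $I-Q$ has finite rank, (2.1) gives $\|V_i-QV_iQ\|\to0$.

Moreover $\liminf_i\|V_i|_M\|\ge2c$. Indeed, let $\varepsilon>0$. Since $X/M$ is finite-dimensional, there is a finite set $N\subset B_X$ with $B_X\subset N+(2+\varepsilon)B_M+\varepsilon B_X$, and $V_i\to0$ on $N$.

We can therefore choose an index $i$, not used before, such that $T_k=QV_iQ$ satisfies
$$\|T_k-V_i\|\le2^{-k}/8,\qquad\|T_k|_M\|\ge c .$$
Then $\|T_k\|\le1/2$ and $T_kM\subset M$. Apply Lemma 2.1 to $T_k|_M$, and let $F_k$ be the span of the chain.

It remains to check (4). We have $\|\sum\theta_kT_k\|\le3/8$ on $X$. If $x=\sum x_m$, then $T_kx_m=0$ for $m<k$, and
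$$\sum_m\sum_{k<m}\|T_kx_m\|\le\sum_m\frac{2^{-m}}{100}\,4\|x\|\le\frac{\|x\|}{25}.$$
Since $3/8+1/25<1/2$, (4) follows. ∎

## 3. Reduction of $E_{K_\sigma}$ to isomorphism and Lipschitz isomorphism

Let $X$ be separable, and let $X$, $p$, $(L_d)$ be as in Proposition 2.2. Put $\gamma=|1/p-1/2|\in(0,1/2]$. The letter $C$ denotes constants depending only on $p$.

*The spaces $G_v$.* We use indices $v=(n,0)$, $n\ge1$, which form the *stem*, and $v=(n,1)$, $n\ge2$, which are the *leaves*. For $v=(n,i)$ with $n\ge2$, put $v^-=(n-1,0)$. Let $G_v$ be a space with basis $(e^v_j)$, where $j$ runs over the binary words of length $n+1$.

The *colour* of $e_j^v$ is the triple consisting of $n \bmod 3$, of $i$, and of the last two letters of $j$. We identify the $24$ colours with the residues modulo $24$. A position in the word $j$ is *free* if it is at most $n-2$ and is congruent to the colour.

Two basis vectors of $G_v$ with the same colour lie in the same *row* if their words differ only at free positions. They lie in the same *column* if their words agree at all free positions. A row and a column meet in at most one point. The size of a row is a power of $2$, and is at least $2^{n/24-2}$.

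We norm $G_v$ as the $\ell_p$-sum of the Euclidean spans of its columns if $p<2$, and of its rows if $p>2$. If $A$ is an $r$-element subset of a row and $B$ is an $r$-element subset of a column, then
$$\Big\|\sum_{j\in A}\pm e_j^{v*}\Big\|=r^{\lambda},\qquad\Big\|\sum_{j\in B}\pm e^v_j\Big\|=r^{\mu}.\tag{3.1}$$
Here $(\lambda,\mu)=(1-\frac1p,\frac12)$ if $p<2$, and $(\lambda,\mu)=(\frac12,\frac1p)$ if $p>2$. In both cases $\lambda\le1/2$ and $\lambda+\mu=1-\gamma$.

*The spaces $Y_\alpha$.* Assign distinct integers $n(m,s,d)\ge24(d+2)$ to the triples with $m,d\ge1$ and $0\le s<m$. Apply Proposition 2.2 to a sequence which lists all the spaces $G_v$ and, for each triple and each word $u$ of length $n=n(m,s,d)$, one occurrence of the integer $d$. Let $(y^t_{n,u})_{t\le L_d}$ be the chain attached to that occurrence.

We identify $G_v$ with the corresponding $F_k$, and extend $e_j^{v*}$ to $F$ by zero on the other summands. Then (3.1) holds up to a constant factor.

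For $v=(n,i)$ and a word $u$ of length $n$, put
$$z^v_u=e^v_{u0}-e^v_{u1}+\sum_{v':\,(v')^-=v}\ \sum_{a,b\in\{0,1\}}e^{v'}_{uab},\qquad z_u^{v*}=\tfrac12\big(e^{v*}_{u0}-e^{v*}_{u1}\big).$$
The double sum is empty when $v$ is a leaf.

Let $\alpha\in X_0$. If $v=(n,1)$ with $n=n(m,s,d)$, put
$$t_n(\alpha)=\min\{\max(\alpha(m)-s,0),L_d\},\qquad z^{v,\alpha}_u=z_u^v+4^{-d}\,y_{n,u}^{\,t_n(\alpha)}.$$
For every other $v$, put $z_u^{v,\alpha}=z_u^v$. Let $Y_\alpha$ be the closed span of all the $z_u^{v,\alpha}$.

These generators depend continuously on $\alpha$, so $\alpha\mapsto Y_\alpha$ is Borel. The linear span $Z$ of the generators on the stem is contained in every $Y_\alpha$.

*Traces.* Evaluation on the generators shows that the $z_u^{v*}$ are biorthogonal to the $z_u^{v,\beta}$. It also shows that, for $v=(n,i)$ with $n\ge2$ and $|w|=n-1$,
$$z_w^{v^-*}=\tfrac14\sum_{a,b}e^{v*}_{wab}\quad\text{on }Y_\beta .$$
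For an operator $R:Y_\alpha\to Y_\beta$, define
$$\operatorname{tr}_v(R)=2^{-n}\sum_{|u|=n}z_u^{v*}(Rz_u^{v,\alpha}).$$
For $j=wab$, put $h^{v,\alpha}_j=(-1)^bz^{v,\alpha}_{wa}-z_w^{v^-}\in Y_\alpha$. The two formulas for the functionals give
$$\operatorname{tr}_v(R)-\operatorname{tr}_{v^-}(R)=2^{-n-1}\sum_{|j|=n+1}e_j^{v*}(Rh_j^{v,\alpha}).\tag{3.2}$$
Let $A$ be an $r$-element subset of a row. Averaging over random signs $\epsilon_j$ and using (3.1), we get
$$\Big|\sum_{j\in A}e_j^{v*}(Rh_j^{v,\alpha})\Big|\le Cr^\lambda\,\mathbb E\Big\|R\sum_{j\in A}\epsilon_jh_j^{v,\alpha}\Big\|.\tag{3.3}$$
When $v$ is on the stem, all this makes sense and holds for any linear map $R:Z\to Y_\beta$.

The next lemma is a form of Szankowski's estimate. Write $h^v_j=(-1)^bz^v_{wa}-z_w^{v^-}$ for the unperturbed vectors.

**Lemma 3.1:** *If $v=(n,i)$, $n\ge2$, and $A$ is an $r$-element subset of a row of $G_v$, then $\|\sum_{j\in A}\pm h^v_j\|\le Cr^\mu$.*

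*Proof.* Let $j=wab$. The vector $h_j^v$ is a combination of basis vectors $e^{v'}_{w\rho}$, where $\rho$ is a non-empty word. The pairs $(v',\rho)$ and the coefficients depend only on $v,a,b$, and the moduli of the coefficients add up to at most $20$.

The coefficient of $e^v_j$ is $(-1)^b(-1)^b-1=0$. Every remaining term has a colour different from the colour $\chi$ of $e^v_j$. Indeed, either the level of $v'$ is $n\pm1$, or $v'=(n,1-i)$, or $v'=v$ and the last two letters differ from $ab$.

As $j$ runs over $A$, the letters $a,b$ are fixed, and $w$ changes only at positions which are at most $n-2$ and congruent to $\chi$. Fix $(v',\rho)$. The last two letters of $w\rho$ do not change, so the vectors $e^{v'}_{w\rho}$ share a colour $\chi'\ne\chi$. They are distinct, and their words agree at all positions congruent to $\chi'$. Thus they lie in one column, and (3.1) applies. ∎

**Proposition 3.2:** *If $\alpha H_0\beta$, then $Y_\alpha\simeq Y_\beta$.*

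*Proof.* Passing through finitely many intermediate points, we may assume $|\alpha(m)-\beta(m)|\le1$ for all $m$. Then $|t_n(\alpha)-t_n(\beta)|\le1$.

Consider a summand $F_k$ which carries a chain, and let $y,y'$ be the members of that chain used in $Y_\alpha$ and $Y_\beta$. By the definition of a chain, there are $\theta_k,\theta_k'\in[0,1]$, one of them zero, with
$$(I+\theta_kT_k)y=(I+\theta'_kT_k)y'.$$
Let $U,U':F\to X$ be equal to $\theta_kT_k$ and $\theta_k'T_k$ on these summands, and to zero on the spaces $G_v$. By Proposition 2.2(4), both have norm at most $1/2$. Hence $I+U$ and $I+U'$ are isomorphic embeddings.

Since $(I+U)z_u^{v,\alpha}=(I+U')z_u^{v,\beta}$ for all $v$ and $u$, we get $(I+U)Y_\alpha=(I+U')Y_\beta$. ∎

**Proposition 3.3:** *There is a sequence $(x_l)$ in $Z$, with $\sum\|x_l\|<\infty$, which has the following property. Suppose that $R:Y_\alpha\to Y_\beta$ satisfies $\sum_l\|Rx_l-x_l\|\le1/2$, and that $\beta(m)-\alpha(m)\ge L_d$ for some $m$ and $d$. Then $\|R\|\ge2^{\gamma d}/C$.*

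*Proof.* Let $(x_l)$ enumerate the two vectors $Cz_u^{(1,0)}$ and the vectors
$$C\,2^{-n-1}\,r^\lambda\,2^{-r}\sum_{j\in A}\epsilon_jh_j^v .$$
Here $v=(n,0)$ with $n\ge2$, the set $A$ is a row of $G_v$, $r$ is its size, and $\epsilon\in\{\pm1\}^A$. By Lemma 3.1, the norms of the vectors coming from level $n$ add up to at most
$$C2^{-n-1}\sum_A|A|^{1-\gamma}\le C2^{-\gamma n/24}.$$
So $\sum\|x_l\|<\infty$.

If the constant in the definition of the $x_l$ is large enough, then (3.2) and (3.3) show that every linear map $R':Z\to Y_\beta$ satisfies
$$|\operatorname{tr}_{(n,0)}(R')|\le\sum_l\|R'x_l\|\qquad(n\ge1).$$
The inclusion of $Z$ has trace $1$ on the whole stem. Taking $R'=R-I$, we obtain
$$\operatorname{tr}_{(n,0)}(R)\ge1/2\qquad(n\ge1).\tag{3.4}$$

Now let $n=n(m,\alpha(m),d)$ and $v=(n,1)$. Then $t_n(\alpha)=0$ and $t_n(\beta)=L_d$.

Split the rows of $G_v$ into sets $A$ of size $r=2^d$, which is possible because $n\ge24(d+2)$. Since $\|y^0_{n,u}\|=1$, Lemma 3.1 gives
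$$\Big\|\sum_{j\in A}\pm h_j^{v,\alpha}\Big\|\le Cr^\mu+r4^{-d}.$$
There are $2^{n+1}/r$ such sets. So (3.2) and (3.3) yield
$$|\operatorname{tr}_v(R)-\operatorname{tr}_{v^-}(R)|\le C\big(r^{-\gamma}+r^\lambda4^{-d}\big)\|R\|\le C2^{-\gamma d}\|R\|.\tag{3.5}$$

On the other hand, let $x\in Y_\beta$. Its component in the summand containing the chain $(y^t_{n,u})_t$ is $z_u^{v*}(x)\,4^{-d}y_{n,u}^{L_d}$, as one checks on the generators. Hence $|z_u^{v*}(x)|\le4\cdot2^{-d}\|x\|$. As $\|z_u^{v,\alpha}\|\le C$, it follows that
$$|\operatorname{tr}_v(R)|\le C2^{-d}\|R\|.$$
Together with (3.4) and (3.5), this gives $1/2\le C2^{-\gamma d}\|R\|$. ∎

Proposition 3.3 only concerns operators which almost fix the vectors $x_l$. We shall reach such operators by separability, at the price of countably many exceptional $H_0$-classes for each $\beta$. The next lemma, proved by a Mycielski-type fusion, removes these exceptions.

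**Lemma 3.4:** *Let $\mathcal R_i\subset X_0\times X_0$, $i\in\mathbb N$, be analytic sets. Suppose that every section $\{\alpha:(\alpha,\beta)\in\mathcal R_i\}$ has finite diameter in the supremum distance. Then there is a continuous map $\varphi:X_0\to X_0$ which preserves the supremum distance and satisfies*
$$(\varphi(\alpha),\varphi(\beta))\in\bigcup_i\mathcal R_i\ \Longrightarrow\ \alpha H_0\beta .$$

*Proof.* Let $f_i(\beta)$ be the coordinatewise minimum of the section of $\mathcal R_i$ at $\beta$, with $f_i(\beta)=\beta$ if the section is empty. Then $(\alpha,\beta)\in\mathcal R_i$ implies $\alpha H_0f_i(\beta)$.

Each $f_i$ is measurable for the $\sigma$-algebra generated by the analytic sets, so it is Baire measurable. Choose dense open sets $O_m$ such that all the $f_i$ are continuous on $\Omega=\bigcap O_m$.

We construct integers $1=n_1<n_2<\cdots$, and words $\tau_m$ occupying the positions strictly between $n_m$ and $n_{m+1}$. Write $[\sigma]$ for the cylinder determined by a word $\sigma$. For every word $\sigma$ on the positions $1,\dots,n_m$ and every $i\le m$, we require that $[\sigma\tau_m]\subset O_m$ and that one of the following holds:

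(a) $f_i(x)H_0x$ for all $x\in\Omega\cap[\sigma\tau_m]$;

(b) there is a position $n$ of $\tau_m$ such that $|f_i(x)(n)-\tau_m(n)|>m$ for all $x\in\Omega\cap[\sigma\tau_m]$.

These requirements are finite in number and survive extensions of $\tau_m$, so we may meet them one at a time. The inclusion in $O_m$ is obtained by density. If (a) fails for the current word, witnessed by $x$, then $|f_i(x)(n)-x(n)|>m$ for some $n$ beyond that word. Extending the word far enough along $x$ gives (b), by continuity.

Let $\varphi(\alpha)$ take the value $\alpha(m)$ at $n_m$ and agree with the words $\tau_m$ elsewhere. This defines a continuous, distance-preserving map into $\Omega$.

Suppose $(\varphi(\alpha),x)\in\mathcal R_i$, where $x=\varphi(\beta)$. Then $\varphi(\alpha)H_0f_i(x)$. Since $\varphi(\alpha)$ agrees with every $\tau_m$, alternative (b) fails for the initial segment $\sigma$ of $x$ when $m$ is large. So (a) holds, and $\varphi(\alpha)\,H_0\,f_i(x)\,H_0\,\varphi(\beta)$. ∎

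We recall some facts about the Lipschitz-free space $\mathcal F(Y)$ of a separable Banach space $Y$. It is separable, and it is isometrically a subspace of $\mathcal F(X)$ when $Y\subset X$. Lipschitz maps fixing $0$ induce operators between free spaces, compatibly with composition. Finally, $Y\overset{c}{\hookrightarrow}\mathcal F(Y)$ by the lifting theorem of Godefroy and Kalton [GK].

**Theorem 3.5:** *Let $X$ be a separable Banach space having a subspace $X'$ which is not near Hilbert and for which $K(X')$ contains $c_0$. Then $E_{K_\sigma}$ is Borel reducible to isomorphism, Lipschitz isomorphism, complemented biembeddability and complemented embeddability between subspaces of $X$. More precisely, there is a Borel family $(W_\alpha)_{\alpha\in X_0}$ of subspaces of $X$ for which the following are equivalent:*

1. *$\alpha H_0\beta$.*
2. *$W_\alpha\simeq W_\beta$.*
3. *$W_\alpha$ and $W_\beta$ are Lipschitz isomorphic.*
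4. *$W_\alpha\overset{c}{\hookrightarrow}W_\beta$.*
5. *There are Lipschitz maps $f:W_\alpha\to W_\beta$ and $g:W_\beta\to W_\alpha$ with $g\circ f=\mathrm{id}$.*

*Proof.* We may assume that $X$ is the space used in this section. Fix a countable dense subset $\Xi$ of $\ell_1(\mathcal F(X))$. For $N\in\mathbb N$ and $\xi=(\xi_l)\in\Xi$, let $\mathcal R_{N,\xi}$ consist of the pairs $(\alpha,\beta)$ for which there are operators $T:Y_\alpha\to\mathcal F(Y_\beta)$ and $S:\mathcal F(Y_\beta)\to Y_\alpha$ with
$$ST=I,\qquad\|S\|,\|T\|\le N,\qquad\sum_l\|Tx_l-\xi_l\|\le\frac1{4N}.$$

This set is analytic. Indeed, $Y_\alpha$ and $\mathcal F(Y_\beta)$ have countable dense $\mathbb Q$-linear subspaces, enumerated continuously in $\alpha$ and $\beta$. The operators are coded by their values on these subspaces, and the conditions on the codes are Borel.

Suppose $(\alpha,\beta)$ and $(\alpha',\beta)$ belong to $\mathcal R_{N,\xi}$, with witnesses $T,S$ and $T',S'$. The operator $R=S'T:Y_\alpha\to Y_{\alpha'}$ has norm at most $N^2$, and
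$$\sum_l\|Rx_l-x_l\|=\sum_l\|S'(Tx_l-T'x_l)\|\le1/2 .$$
Choose $d$ with $2^{\gamma d}>CN^2$. Proposition 3.3 gives $\alpha'(m)-\alpha(m)<L_d$ for all $m$. By symmetry, the sections of $\mathcal R_{N,\xi}$ have diameter at most $L_d$.

Apply Lemma 3.4 to these countably many sets, and put $W_\alpha=Y_{\varphi(\alpha)}$. By Proposition 3.2, (1) implies (2). Clearly (2) implies (3) and (4), and each of these implies (5).

Assume (5). After translations, $f(0)=0$ and $g(0)=0$. Then
$$W_\alpha\overset{c}{\hookrightarrow}\mathcal F(W_\alpha)\overset{c}{\hookrightarrow}\mathcal F(W_\beta).$$
Let $T$ be such a complemented embedding. The sequence $(Tx_l)$ belongs to $\ell_1(\mathcal F(X))$, so $(\varphi(\alpha),\varphi(\beta))$ lies in some $\mathcal R_{N,\xi}$. Hence (1) holds. ∎

## 4. Classical spaces and the space of Gowers and Maurey

**Corollary 4.1:** *The conclusion of Theorem 3.5 holds for every separable space which contains either*

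1. *a space with an unconditional finite-dimensional decomposition which is not near Hilbert, or*
2. *a direct sum $U\oplus W$, where $U$ is infinite-dimensional with an unconditional basis and $W$ is not near Hilbert.*

*Proof.* The coordinate projections of the decomposition, respectively of $U$, have finite rank and norm at least $1$. Their signed sums are uniformly bounded. ∎

Case (1) includes $c_0$ and $\ell_p$ for every $p\ne2$, so it contains the reducibility statements of Theorems 2.6 and 3.3 of [FG]. It also replaces $E_0$ by $E_{K_\sigma}$ in Theorem 2.7 of [FG], without the shift property assumed there. Case (2) includes $\ell_2\oplus W$ even when $W$ has no unconditional basic sequence.

We turn to the space $GM$ of Gowers and Maurey, which contains no unconditional basic sequence. Put $f(n)=\log_2(n+1)$. We need two facts from [GM].

(G1) For successive intervals $E_1<\dots<E_n$, one has $\|x\|\ge f(n)^{-1}\sum_j\|E_jx\|$.

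(G2) There are a normalized block sequence $(x_j)$, a constant $C_0$ and an infinite set $J\subset\mathbb N$ such that
$$\Big\|\sum_{j\in B}\pm x_j\Big\|\le C_0\frac{M}{f(M)}$$
whenever $|B|=M\in J$ and $\min B$ is large enough in terms of $M$.

The first is part of the definition of the norm. The second is the upper estimate for rapidly increasing sequences, applied to $\ell_1$-averages $x_j$ whose lengths grow fast enough.

Non-compact strictly singular operators on $GM$ were found in [AS]. The short construction below follows a device of [AOST].

**Corollary 4.2:** *The conclusion of Theorem 3.5 holds for $GM$.*

*Proof.* By (G2), for each $k\ge1$ there is $M_k\in J$ such that every functional $\phi$ of norm at most $1$ satisfies $|\phi(x_j)|>4^{-k}$ for at most $M_k$ indices $j$.

Choose pairwise disjoint sets $B_{k,i}$, $k,i\ge1$, with $|B_{k,i}|=M_k$, far enough out for (G2) to apply. Arrange that infinitely many indices $j_1<j_2<\cdots$ lie outside all of them. Put
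$$\zeta_i=x_{j_i},\qquad y_i=\sum_{k\ge1}2^{-k}\frac{f(M_k)}{M_k}\sum_{j\in B_{k,i}}x_j .$$
Then $\|y_i\|\le C_0$. Let $X'$ be the closed span of the $y_i$ and the $\zeta_i$. By (G1), $\|\sum_{i\le n}\pm\zeta_i\|\ge n/f(n)$, so $X'$ is not near Hilbert.

Let $x=\sum a_iy_i+\sum b_i\zeta_i$ be a finite combination, and let $|A|\le M_k$. Apply (G1) to the ranges of the $x_j$ with $j\in\bigcup_{i\in A}B_{k,i}$. Since $f(M_k^2)\le2f(M_k)$, we obtain
$$\sum_{i\in A}|a_i|\le2^{k+1}\|x\|.$$
Now let $\|\phi\|\le1$, and take $A_k=\{i:|\phi(\zeta_i)|>4^{-k}\}$. Then
$$\sum_i|a_i||\phi(\zeta_i)|\le\sum_{k\ge1}4^{1-k}\sum_{i\in A_k}|a_i|\le8\|x\|.$$
Thus the rank-one operators $V_ix=a_i\zeta_i$ on $X'$ satisfy $\|\sum\pm V_i\|\le8$ and $\|V_i\|\ge1/C_0$. Hence $K(X')$ contains $c_0$. ∎

## 5. Spaces for which $E_{K_\sigma}$ is not reducible to isomorphism

Kechris and Louveau [KL] proved that $E_1$ does not reduce to the orbit relation of a Polish group action. The same kind of category argument works here, with separable spaces of operators in place of the group.

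**Theorem 5.1:** *Let $X$ be separable, and suppose that $L(Y,X)$ is norm separable for every subspace $Y$ of $X$. Then $E_1$, and hence $E_{K_\sigma}$, is not Borel reducible to isomorphism between subspaces of $X$.*

*Proof.* Suppose that $a\mapsto Y_a$, $a=(a_n)_{n\ge0}\in(2^\omega)^\omega$, is a Borel reduction of $E_1$. Write $a\sim_\varepsilon b$ if some isomorphism $T$ from $Y_a$ onto $Y_b$ satisfies $\|T-I\|<\varepsilon$, where $I$ is the inclusion into $X$. This relation is analytic.

Let $a[n,c]$ be obtained from $a$ by replacing $a_n$ by $c$. Call $a$ *$(n,\varepsilon)$-good* if $\{c:a\sim_\varepsilon a[n,c]\}$ is comeagre in a neighbourhood of $a_n$.

We claim that the $(n,\varepsilon)$-good points form a comeagre set. This set is analytic, since category quantifiers preserve analytic sets [K]. By the Kuratowski–Ulam theorem, it suffices to work on one line $\{a[n,c]:c\in2^\omega\}$.

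All spaces on this line are isomorphic to $Y=Y_a$. By separability, the open set of isomorphic embeddings of $Y$ into $X$ is a union of countably many balls $B$ such that $\|T'T^{-1}-I\|<\varepsilon$ for all $T,T'\in B$. The analytic sets
$$A_B=\{c:\ Y_{a[n,c]}=TY\text{ for some }T\in B\}$$
cover $2^\omega$. Outside a meagre set, every $c$ belongs to some $A_B$ which is comeagre in a neighbourhood of $c$. For such $c$ the point $a[n,c]$ is good, and the claim follows.

Choose dense open sets $O_n$ such that all the functions $a\mapsto\operatorname{dist}(x,Y_a)$, $x\in X$, are continuous on $\Omega=\bigcap O_n$. It is enough to arrange this for a countable dense set of vectors $x$.

Let $\Omega_0$ be the comeagre set of points of $\Omega$ which are good for all $n$ and all rational $\varepsilon>0$. Let $\Omega_{k+1}$ consist of the $a\in\Omega_k$ such that, for every $n$, we have $a[n,c]\in\Omega_k$ for comeagre many $c$. By Kuratowski–Ulam, $\Omega'=\bigcap\Omega_k$ is comeagre. Moreover, for $a\in\Omega'$ and every $n$, we have $a[n,c]\in\Omega'$ for comeagre many $c$.

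Start with $a^0\in\Omega'$. Given $a^n$, choose a clopen neighbourhood $P_n\subset O_n$ of $a^n$, with $P_n\subset P_{n-1}$ if $n\ge1$. Then choose $c_n\ne a^0_n$ such that
$$a^{n+1}=a^n[n,c_n]\in\Omega'\cap P_n,\qquad a^n\sim_{2^{-n-3}}a^{n+1}.$$
The points $a^n$ converge to $b=(c_n)$, which lies in $\Omega$ and is not $E_1$-related to $a^0$.

Composing the chosen isomorphisms gives isomorphisms $U_n:Y_{a^0}\to Y_{a^n}$ with $\|U_n-I\|\le e^{1/4}-1<1/3$. They converge in norm to an embedding $U$. Hence, for every $x\in X$,
$$\operatorname{dist}(x,UY_{a^0})=\lim_n\operatorname{dist}(x,Y_{a^n})=\operatorname{dist}(x,Y_b).$$
So $Y_b=UY_{a^0}\simeq Y_{a^0}$, a contradiction. ∎

The next theorem is the main result of a recent preprint. We use it only for Corollary 5.3.

**Theorem 5.2 ([X]):** *There is an infinite-dimensional reflexive real Banach space $\mathfrak X$ such that every operator from a subspace of $\mathfrak X$ into $\mathfrak X$ is a scalar multiple of the inclusion plus a compact operator.*

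**Corollary 5.3:** *There is a separable reflexive non-Hilbertian space such that $E_1$, and hence $E_{K_\sigma}$, is Borel reducible to none of isomorphism, Lipschitz isomorphism and complemented biembeddability between its subspaces.*

*Proof.* Passing to a subspace, we may assume that $\mathfrak X$ is separable. It is clearly not Hilbertian. Every subspace $Y$ has separable dual, so the compact operators from $Y$ to $\mathfrak X$ form a separable space. Therefore $L(Y,\mathfrak X)$ is separable, and Theorem 5.1 applies to isomorphism.

The other two relations coincide with isomorphism. Indeed, an embedding of an infinite-dimensional subspace into itself is Fredholm of index $0$, hence onto. So biembeddable subspaces are isomorphic. Finally, Lipschitz isomorphic separable reflexive spaces are linearly biembeddable [HM]. ∎

## 6. Final remarks and open problems

**Remark 6.1:** The stem of our spaces is a version of Szankowski's example, and the method depends on the failure of the approximation property. It therefore gives no information on subspaces with unconditional bases, which are the ones used in [FG]. It also cannot reach the non-Hilbertian spaces all of whose subspaces have the approximation property (see [JS2]). We have not settled the following question.

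**Problem 6.2:** Does Theorem 3.5 hold with "not near Hilbert" replaced by "not isomorphic to a Hilbert space"?

**Remark 6.3:** Suppose that no infinite-dimensional subspace of the separable space $X$ is near Hilbert. By Theorems 3.5 and 5.1, each of the following statements implies the next:

1. $K(Y)$ contains $c_0$ for some subspace $Y$ of $X$.
2. $E_{K_\sigma}$ reduces to isomorphism between subspaces of $X$.
3. $E_1$ reduces to isomorphism between subspaces of $X$.
4. $L(Y,X)$ is non-separable for some subspace $Y$ of $X$.

**Problem 6.4:** Which of these implications can be reversed?
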